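\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainTh}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Abelian groups of maximal dynamical rank]
{A short proof of Zhang's theorem on abelian group actions of maximal
dynamical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $G \cong \Z^{n-1}$ acts with positive entropy on a normal
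projective variety $X$ of dimension $n \ge 3$. D.-Q.~Zhang proved that, up to
finite index and equivariant birational maps, $X$ is a quasi-\'etale quotient
of an abelian variety exactly when $K_X + D$ is pseudo-effective for some
$G$-periodic klt boundary $D$. We prove this without running a minimal model
program. An intersection estimate and Kawamata--Viehweg vanishing give a single
morphism which contracts all periodic proper subvarieties to points. Its target
is the required quotient.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$.

If $X$ is a projective variety, $\NS_{\R}(X)$ denotes the space of $\R$-Cartier
divisors modulo numerical equivalence $\equiv$. A class is {\it
pseudo-effective} if it is a limit of classes of effective divisors. An
automorphism $g$ has {\it positive entropy} if the spectral radius of $g^*$ on
$\NS_{\R}(X)$ exceeds $1$. For a group $G \le \Aut(X)$, a closed subset is {\it
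$G$-periodic} if its stabilizer has finite index in $G$. We call $X$ {\it
rationally connected} if its resolutions are.

By Dinh and Sibony \cite{DS}, a commutative group of automorphisms whose
non-trivial elements have positive entropy has rank less than $n = \dim X$. The
extremal case is the following.

\begin{itemize}
\item[{\bf Hyp(sA)}]
{\it $X$ is normal and projective of dimension $n$, the group $G \le \Aut(X)$ is
isomorphic to $\Z^{n-1}$, and each $g \ne 1$ in $G$ has positive entropy.}
\end{itemize}

Zhang \cite{Z16} determined when such an $X$ comes from an abelian variety. Our
purpose is to give a simpler proof of his result, which is Main Theorem
\ref{Main} below. We first state its most concrete form.

\begin{theorem}[{cf.~\cite[Theorem 1.1]{Z16}}]\label{ThA}
Let $(X, G)$ satisfy Hyp(sA) with $n \ge 3$, and suppose that one of the
following holds.
\begin{itemize}
\item[(i)] $X$ is not rationally connected.
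\item[(ii)] $X$ is smooth, and $K_X + \delta \Delta$ is pseudo-effective for some
$0 \le \delta < 1$ and some reduced $G$-periodic divisor $\Delta$ with simple
normal crossings.
\item[(iii)] $X$ is smooth and has no $G$-periodic proper subvariety of positive
dimension.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] There is a $G$-equivariant birational morphism $X \to Y = T/F$, with
$T$ an abelian variety and $F$ a finite group acting freely off a finite set.
\item[(2)] $|F| \, K_Y \sim 0$.
\item[(3)] The action of a finite-index subgroup of $G$ lifts to $T$. Neither $Y$
nor $T$ has a periodic proper subvariety of positive dimension.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{Z16}, assertion (1) is stated for a birational map and a finite-index
subgroup. Our construction gives a morphism, equivariant for all of $G$.
\end{remark}

\begin{setup}{\bf Related works.}
Dinh and Sibony constructed nef common eigenvectors $L_1, \dots, L_n$ of $G$
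whose sum $A$ is big. Zhang \cite{Z13, Z16} observed that $A^k \cdot z = 0$ for
every periodic $k$-cycle $z$ with $0 < k < n$. When $A$ is ample this kills
$c_1$ and $c_2$, and the criterion of Greb, Kebekus and Peternell \cite{GKP}
identifies $X$ as a torus quotient. We keep both this starting point and this
last step.

The main work in \cite{Z16} is to reach a model on which $A$ is ample. It is done
by an equivariant minimal model program, using the existence of flips and
termination with scaling \cite{BCHM}. This is followed by the base point free
theorem for $\R$-divisors, Nakayama's $\sigma$-decomposition, and abundance in
numerical dimension zero. The later papers on this classification problem that we
know of, such as \cite{HTZ, HL, Zho, Li}, quote the theorem or again pass through
minimal models.
\end{setup}

\begin{setup}{\bf The three ingredients of the proof.}

(1) We show that one factor of $A$ is enough:
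$A \cdot M_1 \cdots M_{k-1} \cdot z = 0$ for arbitrary divisors $M_j$ (Lemma
\ref{key}). This short estimate is the main new point. It shows at the outset
that $A$ is numerically trivial on periodic proper subvarieties, a fact which in
\cite[Proposition 3.11(7)]{Z16} is the final output of the minimal model program.

(2) These equations are {\it linear} in $A$ and defined over $\Q$. So we can
replace the irrational class $A$ by a nearby nef $\Q$-divisor $B$ which still
satisfies them (Lemma \ref{B}).

(3) The divisor $B$ is numerically trivial on its augmented base locus. Under the
pseudo-effectivity hypothesis, Kawamata--Viehweg vanishing then shows directly
that $B$ is semi-ample (Proposition \ref{free}). The morphism defined by $B$ is
$X \to Y$.

\smallskip
These steps replace all the tools named in the second paragraph of 1.3. Apart
from textbook material, the proof of Main Theorem \ref{Main} quotes only the
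criterion of \cite{GKP}. That criterion is deep, but it involves no group action,
and it plays the same role here as in \cite{Z16}. For case (i) of Theorem
\ref{ThA} we also use \cite{BDPP}. No result of \cite{Z13} or \cite{Z16} is
assumed.
\end{setup}

\section{The general results for singular varieties}

Our terminology for singularities is that of \cite{KM}. A pair $(X, \Delta)$ is
{\it sub-klt} if all its discrepancies exceed $-1$, where $\Delta$ need not be
effective. A {\it $G$-equivariant birational model} of $X$ is a normal projective
variety birational to $X$ on which the induced action of $G$ is biregular. The
next two hypotheses are those of \cite{Z16}. In both, $X$ is normal and
projective of dimension $n$, and $G \le \Aut(X)$.

\begin{itemize}
\item[{\bf Hyp(A)}]
The group $G^*$ induced by $G$ on $\NS_{\R}(X)$ is isomorphic to $\Z^{n-1}$, and
its non-trivial elements have spectral radius $> 1$.
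\item[{\bf Hyp(B)}]
$X$ is $\Q$-factorial, and there is an effective $\R$-divisor $D$ with
$G$-periodic components such that $(X, D)$ is klt and $K_X + D$ is
pseudo-effective.
\end{itemize}

\begin{theorem}[{cf.~\cite[Theorem 2.4]{Z16}}]\label{ThB}
Let $(X, G)$ satisfy Hyp(A) with $n \ge 3$, and suppose that one of the following
holds.
\begin{itemize}
\item[(i)] $X$ is not rationally connected.
\item[(ii)] Some $G$-equivariant birational model of $X$ satisfies Hyp(B), except
possibly for $\Q$-factoriality.
\item[(iii)] $X$ is klt and has no $G$-periodic proper subvariety of positive
dimension.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] There is a $G$-equivariant birational morphism $X \to Y = T/F$, with
$T$ an abelian variety and $F$ a finite group acting freely off a finite set. In
case {\rm (iii)} it is an isomorphism.
\item[(2)] $|F| \, K_Y \sim 0$.
\item[(3)] The lifts to $T$ of the elements of $G$ form a group $\widetilde{G}$
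with $\widetilde{G}/F \cong G$. All $G$-periodic proper subvarieties of $Y$, and
all $\widetilde{G}$-periodic ones of $T$, are points.
\end{itemize}
\end{theorem}

\begin{mainTh}[{\cite[Main Theorem 2.5]{Z16}}]\label{Main}
For $(X, G)$ satisfying Hyp(A) with $n \ge 3$, the two conditions below are
equivalent.
\begin{itemize}
\item[(1)] After passing to a finite-index subgroup of $G$, some $G$-equivariant
birational model of $X$ satisfies Hyp(B).
\item[(2)] After passing to a finite-index subgroup of $G$, some $G$-equivariant
birational model $W$ of $X$ has a finite Galois cover $T \to W$ by an abelian
variety, \'etale in codimension one, and the action of $G$ lifts to the action
on $T$ of a group $\widetilde{G}$ with $\widetilde{G}/\Gal(T/W) \cong G$.
\end{itemize}
Under Hyp(sA), one can arrange in {\rm (2)} that $G$ itself acts on $T$.
\end{mainTh}

\begin{remark}
Assertions (4)--(7) of \cite[Theorem 2.4]{Z16} factor the map to $Y$ through
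intermediate models $X(1), \dots, X(s)$. Since our map is a morphism and $Y$ is
$\Q$-factorial, klt and without periodic divisors, they hold with $s = 1$ and
$X(1) = Y$.
\end{remark}

\begin{setup}\label{split}{\bf Deduction of Theorem \ref{ThA} from Theorem
\ref{ThB}.}
Hyp(sA) gives $G \cong G^*$, and hence Hyp(A). Each case of Theorem \ref{ThA}
falls under the same case of Theorem \ref{ThB}, because $(X, \delta\Delta)$ is
klt. It remains to lift a finite-index subgroup of $G$.

The group $\widetilde{G}$ is finitely generated. As $G$ is abelian, each
conjugacy class of $\widetilde{G}$ lies in a coset of $F$ and is finite. So the
centre of $\widetilde{G}$, which is the intersection of the centralizers of
finitely many generators, has finite index $d$. Lift a basis of $G$. The $d$-th
powers of the lifts are central, so they generate a subgroup of $\widetilde{G}$
which maps isomorphically onto $d\Z^{n-1} \le G$. \qed
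\end{setup}

\section{Preliminary results}

\begin{setup}{\bf Standard facts.}
Let $X$ be a projective variety of dimension $n$ and $H$ an ample class. We use
the following; see \cite{La} and \cite{KM} for background.
\begin{itemize}
\item[(S1)] An intersection number of nef classes is $\ge 0$. It does not
decrease if a factor $N$ is replaced by a nef class $N'$ with $N' - N$
pseudo-effective.
\item[(S2)] For every $k$-cycle $z$ there is a constant $b$ such that
$$|N_1 \cdots N_k \cdot z| \le b \, N_1 \cdots N_k \cdot H^{n-k}$$
for all nef $N_j$. (A $k$-dimensional subvariety is a component of a proper
intersection of $n-k$ very ample divisors.) Taking $k = 1$, a nef class $N$ with
$N \cdot H^{n-1} = 0$ is zero.
\item[(S3)] (Hodge index theorem.) For nef $N_j$, the form
$(x, y) \mapsto x \cdot y \cdot N_1 \cdots N_{n-2}$ on $\NS_{\R}(X)$ has at most
one positive eigenvalue. If $H$ is rational and
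$M \cdot H^{n-1} = M^2 \cdot H^{n-2} = 0$, then $M \equiv 0$.
\item[(S4)] If $X$ is smooth, the degree $M \cdot H^{n-1}$ is positive on every
non-zero pseudo-effective class $M$. So effective divisors whose degrees tend to
$0$ tend to $0$ in $\NS_{\R}(X)$.
\item[(S5)] (Kawamata--Viehweg vanishing.) Let $X$ be smooth and let $\Theta$ be
a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.
An integral divisor $M \equiv K_X + \Theta + H$ has no higher cohomology.
\item[(S6)] (Rigidity.) Let $f : X \to X'$ be a surjective morphism with
connected fibres between normal projective varieties. A morphism from $X$ to a
projective variety factors through $f$ if it contracts every curve which $f$
contracts.
\end{itemize}
Resolutions can be chosen equivariant for all automorphisms
\cite[3.4.1 and Theorem 3.36]{Ko07}.
\end{setup}

\begin{theorem}[{\cite[Theorem 1.17]{GKP}}]\label{GKP}
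Let $Y$ be a projective klt variety of dimension $n$, smooth in codimension two,
with $K_Y \equiv 0$. Suppose that $c_2(X) \cdot (\pi^*H)^{n-2} = 0$ for some
resolution $\pi : X \to Y$ and some ample divisor $H$ on $Y$. Then $Y$ has a
finite Galois cover by an abelian variety which is \'etale in codimension two.
\end{theorem}

The next lemma is due to Dinh and Sibony \cite[\S 4]{DS}; see also
\cite[\S 3]{HZ}. Since $X$ may be singular, we include a proof along their lines.

\begin{lemma}\label{DS}
Let $(X, G)$ satisfy Hyp(A) with $n \ge 2$. There are nef classes
$L_1, \dots, L_n$ and characters $\chi_i : G \to \R_{>0}$ with
$g^*L_i = \chi_i(g) L_i$ such that:
\begin{itemize}
\item[(1)] $L_1 \cdots L_n > 0$, and every other monomial of degree $n$ in the
$L_i$ is zero.
\item[(2)] $\chi_1 \cdots \chi_n = 1$, and for each $i$ some $g_i \in G$ has
$\chi_j(g_i) > 1$ for all $j \ne i$.
\end{itemize}
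\end{lemma}

\begin{proof}
Call a linear form $\ell$ on $G^* \otimes \R \cong \R^{n-1}$ a {\it weight} if
some non-zero nef class $L$ has $\gamma L = e^{\ell(\gamma)} L$ for all
$\gamma \in G^*$. The set $\Sigma$ of weights is finite.

By Birkhoff's Perron--Frobenius theorem \cite{Bir}, a linear map preserving a
closed, strictly convex, spanning cone has an eigenvector in the cone for its
spectral radius $\rho$. So for $\gamma \in G^*$ the nef classes with
$\gamma L = \rho(\gamma) L$ form a non-zero cone, which is $G^*$-stable. Apply
the theorem on the span of this cone to a generator of $G^*$, pass to the
resulting cone of eigenvectors, and repeat for the other generators. This gives a
weight $\ell$ with $\ell(\gamma) = \log \rho(\gamma)$.

Suppose that some $v \ne 0$ has $\ell(v) \le 0$ for all $\ell \in \Sigma$.
Infinitely many $\gamma \in G^*$ lie within a bounded distance of the ray
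$\R_{\ge 0} v$. Their spectral radii are bounded and they preserve a lattice, so
they have only finitely many characteristic polynomials. After triangularizing
$G^*$ over $\C$, two of them have the same diagonal. Their quotient is unipotent,
against Hyp(A). So no such $v$ exists. Therefore $\Sigma$ spans the dual of
$\R^{n-1}$ and is not a basis of it; in particular $|\Sigma| \ge n$.

Now let $L_1, \dots, L_k$ ($0 \le k \le n$) be nef eigenvectors with distinct
weights $\ell_1, \dots, \ell_k$. We claim that
$L_1 \cdots L_k \cdot H_1 \cdots H_{n-k} > 0$ for all ample $H_j$. By (S1), the
choice of the $H_j$ is immaterial. The claim holds for $k \le 1$ by (S2). Take a
counterexample with $k \ge 2$ minimal, and set
$$q(x,y) = x \cdot y \cdot L_3 \cdots L_k \cdot H_1 \cdots H_{n-k}, \qquad
r = \frac{q(L_1, H_0)}{q(L_2, H_0)},$$
with $H_0$ ample. By minimality, $q(L_1,H_0)$, $q(L_2,H_0)$ and $q(H_0,H_0)$ are
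positive. The class $x = L_1 - rL_2$ satisfies $q(x, H_0) = 0$, and
$q(x,x) \ge 0$ because $q(L_1, L_2) = 0$. By (S3), $q$ is negative semi-definite
on $H_0^{\perp}$, so $x$ lies in the kernel of $q$. Thus $r$ does not depend on
$H_0$. Being symmetric in $H_0, \dots, H_{n-k}$, it depends on none of them. But
replacing each $H_j$ by $\gamma H_j$ multiplies $r$ by
$e^{\ell_2(\gamma) - \ell_1(\gamma)}$. Hence $\ell_1 = \ell_2$, a contradiction.

Intersection numbers are $G$-invariant, so the case $k = n$ shows that any $n$
distinct weights add up to zero. It follows that $|\Sigma| = n$. Since $\Sigma$
spans, $\ell_1 + \dots + \ell_n = 0$ is the only linear relation, up to scaling.
Hence $G$ scales every other monomial of degree $n$ by a non-trivial character,
which gives (1). Also, the $\ell_j$ with $j \ne i$ are independent, so they are
all positive on a non-empty open cone. This cone contains a lattice point, which
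gives (2) with $\chi_i(g) = e^{\ell_i(g^*)}$.
\end{proof}

\begin{setup}\label{set}
Properties (1) and (2) survive pullback by an equivariant birational morphism. In
the next two lemmas, $X$ is any normal projective $G$-variety with classes $L_i$
as in Lemma \ref{DS}. Put
$$A = L_1 + \dots + L_n .$$
This class is nef, and it is big because $A^n > 0$.

We call an integral $k$-cycle $z$ {\it numerically periodic} if, for all $g$ in
some finite-index subgroup of $G$,
$$g^*M_1 \cdots g^*M_k \cdot z = M_1 \cdots M_k \cdot z
\qquad \text{for all } M_j \in \NS_{\R}(X).$$
Examples are $G$-periodic subvarieties, the divisor $K_X$, and the Chern classes
of $X$ when $X$ is smooth.
\end{setup}

Everything else rests on the following estimate.

\begin{lemma}\label{key}
If $z$ is a numerically periodic $k$-cycle with $0 < k < n$, then
$$A \cdot M_1 \cdots M_{k-1} \cdot z = 0
\qquad \text{for all } M_j \in \NS_{\R}(X).$$
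\end{lemma}

\begin{proof}
We prove this for each $L_i$ in place of $A$. Since $A$ is big, we may assume by
multilinearity that $M_j$ is ample and $A - M_j$ is pseudo-effective for every
$j$. Fix an ample $H$ with $A - H$ pseudo-effective. Let $g = g_i^m$, with
$m > 0$ sufficiently divisible. By periodicity, (S2) and (S1),
\begin{align*}
|L_i \cdot M_1 \cdots M_{k-1} \cdot z|
&= |g^*L_i \cdot g^*M_1 \cdots g^*M_{k-1} \cdot z| \\
&\le b \; g^*L_i \cdot g^*M_1 \cdots g^*M_{k-1} \cdot H^{n-k} \\
&\le b \; g^*L_i \cdot (g^*A)^{k-1} \cdot A^{n-k},
\end{align*}
where $b$ does not depend on $m$. Expand the last product. By Lemma \ref{DS}, it
is a constant multiple of
$$\sum_J \prod_{j \in J} \chi_j(g) = \sum_J \prod_{j \notin J} \chi_j(g_i)^{-m},$$
where $J$ runs over the $k$-element subsets of $\{1, \dots, n\}$ containing $i$.
The complement of $J$ is non-empty and does not contain $i$. So every term tends
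to $0$ as $m \to \infty$.
\end{proof}

The set $Z$ in the next lemma is the augmented base locus of $A$. Its invariance
is known; see \cite[Lemma 3.9]{Z16}, and compare \cite[Lemma 2.16]{LS} and
\cite{HZ} for the argument used here.

\begin{lemma}\label{B}
There are a $G$-stable closed subset $Z \subsetneq X$, a nef and big $\Q$-Cartier
$\Q$-divisor $B$ and an ample $\Q$-divisor $H$ with the following properties.
\begin{itemize}
\item[(1)] The stable base locus of $B - H$ lies in $Z$.
\item[(2)] For a curve $C$, we have
$C \subseteq Z \Leftrightarrow A \cdot C = 0 \Leftrightarrow B \cdot C = 0$.
\item[(3)] Lemma \ref{key} holds with $B$ in place of $A$.
\item[(4)] $B^k \cdot V \ge H^k \cdot V > 0$ for every subvariety
$V \not\subseteq Z$ of dimension $k > 0$. Hence $Z$ contains every numerically
periodic proper subvariety of positive dimension.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the set of effective $\Q$-Cartier $\Q$-divisors $E$ with
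$A - E$ ample. It is non-empty since $A$ is big. Put
$Z = \bigcap_{E \in \mathcal{E}} \Supp E$, and choose finitely many
$E_a \in \mathcal{E}$ whose supports already intersect in $Z$.

Given $g \in G$, the class $A - c\,g^*A = \sum (1 - c\chi_i(g))L_i$ is nef for
small rational $c > 0$. For $E \in \mathcal{E}$, the class
$$A - c\,g^*E = (A - c\,g^*A) + c\,g^*(A - E)$$
is then ample, so $c\,g^*E \in \mathcal{E}$. Thus $Z$ is $G$-stable and its
components are $G$-periodic. Lemma \ref{key}, together with (S2) on each
positive-dimensional component, gives $A \cdot C = 0$ for all curves
$C \subseteq Z$.

Let $\Pi$ be the smallest subspace of $\NS_{\R}(X)$ which is defined over $\Q$
and contains $A$. Choose $B$ with rational class in $\Pi$, so close to $A$ that
all $B - E_a$ are ample. Choose $H$ so small that all $B - H - E_a$ are ample.
Then (1) holds.

A rational linear form which vanishes on $A$ vanishes on $\Pi$, hence on $B$.
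This gives (3), since it suffices to treat rational $M_j$. It also gives
$A \cdot C = 0 \Rightarrow B \cdot C = 0$. If $C \not\subseteq Z$, then
$B \cdot C \ge H \cdot C > 0$ by (1). So (2) holds and $B$ is nef.

Finally, if $V \not\subseteq Z$, then $(B - H)|_V$ is pseudo-effective by (1), and
(S1) on $V$ gives the inequality in (4). The case $V = X$ shows that $B$ is big.
The last assertion follows from (3).
\end{proof}

No group appears in the last preliminary result. It is an easy case of the
Kawamata--Shokurov base point free theorem for sub-klt pairs (compare
\cite[Theorem 2.1]{Fu}), and we prove it by one round of their method. Because of
hypothesis (b), neither the non-vanishing theorem nor an induction is needed.

\begin{proposition}\label{free}
Let $X$ be smooth and projective of dimension $\ge 2$, let $Z \subsetneq X$ be
closed, and let $B$ be a $\Q$-divisor. Suppose that:
\begin{itemize}
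\item[(a)] the stable base locus of $B - H$ lies in $Z$, for some ample
$\Q$-divisor $H$;
\item[(b)] $B \cdot C = 0$ for all curves $C \subseteq Z$;
\item[(c)] $K_X + \Delta \equiv 0$ for a $\Q$-divisor $\Delta$ supported in $Z$,
with $(X, \Delta)$ sub-klt.
\end{itemize}
Then $B$ is semi-ample.
\end{proposition}

\begin{proof}
By (a) and (b), $B$ is nef. We may assume that it is integral. Take a log
resolution $\mu$ of the ideal of $Z$ and of the base ideal of a sufficiently
divisible multiple of $B - H$, with $\mu$ an isomorphism over $X \setminus Z$.
There are effective $\Q$-divisors $E'$ and $E''$ supported in $\mu^{-1}(Z)$ such
that $\mu^*(B - H) - E'$ is nef and $\mu^*H - E''$ is ample. Put
$E = E' + E'' + \varepsilon \mu^{-1}(Z)$, with $\varepsilon > 0$ small and
rational. Replace $Z$, $B$ and $K_X + \Delta$ by their pullbacks, and redefine
$H$ as $B - E$. Now $Z$ is a simple normal crossing divisor, the coefficients of
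$\Delta$ are $< 1$, and
$$B = H + E, \qquad H \text{ ample}, \quad E \ge 0, \quad \Supp E = Z .$$
We first prove a form of the negativity lemma.
\begin{itemize}
\item[$(*)$] {\it If $M \equiv mB$ and the negative part of $M$ is supported in
$Z$, then $M \ge 0$.}
\end{itemize}
If not, let $t > 0$ be least with $M + tE \ge 0$. Some component $S$ of $Z$ does
not occur in $M + tE$, so $(M + tE)|_S$ is effective. By (b) it is numerically
equivalent to $-tH|_S$, which is impossible.

The stable base locus of $B$ lies in $Z$. So it suffices to find, for each
connected component $Z_0$ of $Z$, a member of some $|mB|$ disjoint from $Z_0$.

Let $c > 0$ be the least number such that some component $S$ of $Z_0$ has
coefficient $1$ in $\Delta + cE$. Raising the coefficient of $S$ in $E$ slightly,
and adjusting $H$ and $c$, we may assume that $S$ is the only such component of
$Z_0$. Write
$$\Delta + cE = S + R - P + \Theta .$$
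Here $\Theta$ is the fractional part, $R$ and $P$ are effective integral divisors
supported in $Z$, the divisor $R$ is disjoint from $Z_0$, and $S$ occurs in
neither $P$ nor $\Theta$. For an integer $m \ge c$, (c) gives
$$mB + P - S - R \equiv K_X + \Theta + \big( (m - c)B + cH \big).$$
By (S5), $H^1(X, mB + P - S - R) = 0$. As $R \cap S = \emptyset$, every section of
$(mB + P)|_S$ extends to $X$. Restricting the same relation to $S$, and using
adjunction and (b), we get
$$(mB + P)|_S \equiv P|_S \equiv K_S + \Theta|_S + cH|_S .$$
So $(mB+P)|_S$ and $P|_S$ have no higher cohomology, by (S5). They have the same
Euler characteristic, by Riemann--Roch. Since $P|_S$ is effective,
$$h^0(S, (mB + P)|_S) = h^0(S, P|_S) > 0 .$$
Hence some $M' \in |mB + P|$ does not contain $S$. By $(*)$, $M = M' - P$ is
effective. It is a member of $|mB|$ which does not contain $S$.

If $M$ does not contain a component $S'$ of $Z$, then $M|_{S'}$ is effective and
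numerically trivial, so $M \cap S' = \emptyset$. Then $M$ contains no component
which meets $S'$. Starting from $S$ and using the connectedness of $Z_0$, we
conclude that $M \cap Z_0 = \emptyset$.
\end{proof}

\section{Proofs of Theorem \ref{ThB} and Main Theorem \ref{Main}}

{\it We begin with Theorem \ref{ThB}.} Write $X_0$ for the given variety. Its
classes $L_i$ pull back to every equivariant model lying over it, so Lemma
\ref{B} applies on each such model. We first reduce cases (i) and (iii) to case
(ii).

In case (i), let $X$ be an equivariant resolution of $X_0$. We show that $K_X$ is
pseudo-effective. Otherwise $X$ is uniruled \cite[Corollary 0.3]{BDPP}, so a
general fibre $V$ of its maximal rationally connected fibration has
$0 < \dim V < n$. This fibration is a proper morphism on a dense open subset of
$X$, and it is unique up to birational equivalence \cite[IV.5]{Ko96}. So each
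$g \in G$ carries a general fibre to a general fibre. General fibres are
numerically equivalent, hence $V$ is numerically periodic. By Lemma \ref{B}(4),
$Z$ contains all general fibres, which is absurd. Thus (ii) holds with $D = 0$.

In case (iii), apply Lemma \ref{B} to $X_0$ itself. Then $Z$ is finite, so $B - H$
is nef and $B$ is ample. As $n \ge 3$, Lemma \ref{B}(3) with $z = K_{X_0}$ gives
$K_{X_0} \cdot B^{n-1} = K_{X_0}^2 \cdot B^{n-2} = 0$. Hence $K_{X_0} \equiv 0$ by
(S3), and again (ii) holds with $D = 0$.

\medskip
{\it Now assume {\rm (ii)}}, and let $(X_1, D_1)$ be the klt pair it provides. Let
$X$ be an equivariant resolution of the graph of $X_0 \dashrightarrow X_1$, and
write the pullback of $K_{X_1} + D_1$ as $K_X + D$. Then $(X, D)$ is sub-klt and
$K_X + D$ is pseudo-effective. Each component of $D$ is exceptional over $X_1$ or
comes from $D_1$, so it is $G$-periodic. Take $Z$, $B$ and $H$ on $X$ from Lemma
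\ref{B}. By parts (3) and (4) of that lemma,
$$(K_X + D) \cdot B^{n-1} = 0, \qquad \Supp D \subseteq Z .$$

\begin{claim}\label{CY}
There is a $\Q$-divisor $\Delta$ supported in $Z$ such that $(X, \Delta)$ is
sub-klt and $K_X + \Delta \equiv 0$.
\end{claim}

\begin{proof}
The class of $K_X + D$ is a limit of classes $P_j + N_j$, where $P_j$ and $N_j$
are effective, $N_j$ is supported in $Z$, and no component of $P_j$ lies in $Z$.
By Lemma \ref{B}(4),
$$H^{n-1} \cdot P_j \le B^{n-1} \cdot P_j \le B^{n-1} \cdot (P_j + N_j)
\longrightarrow 0 .$$
So $P_j \to 0$ by (S4). The cone spanned by the finitely many prime divisors in
$Z$ is closed. Hence $K_X + D \equiv N$ for an effective $\R$-divisor $N$
supported in $Z$, and $\Delta = D - N$ has all the required properties except
perhaps rationality. The $\R$-divisors $\Delta$ supported in $Z$ with
$K_X + \Delta \equiv 0$ form an affine space defined over $\Q$, and being sub-klt
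is an open condition on it. So we can take $\Delta$ rational.
\end{proof}

By Proposition \ref{free}, the big divisor $B$ is semi-ample. It defines a
birational morphism
$$\pi : X \to Y$$
onto a normal projective variety, with $B \sim_{\Q} \pi^*B_Y$ and $B_Y$ ample. By
Lemma \ref{B}(2), the curves contracted by $\pi$ are exactly those in $Z$. Hence
$\pi(Z)$ is finite, and $\pi$ is an isomorphism over its complement by Zariski's
main theorem. In particular, $Y$ has isolated singularities.

Since $Z$ is $G$-stable, (S6) shows that the action of $G$ descends to $Y$. The
curves contracted by $X \to X_0$ are $A$-trivial, so they lie in $Z$. By (S6)
again, $\pi$ factors through an equivariant birational morphism $X_0 \to Y$. Its
positive-dimensional fibres fill up a $G$-stable proper closed subset of $X_0$.
In case (iii) this subset must be empty, and then $X_0 \cong Y$.

\begin{claim}\label{klt}
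$Y$ is klt and $K_Y \equiv 0$.
\end{claim}

\begin{proof}
Proposition \ref{free} also applies to $B' = B + K_X + \Delta$, with the ample
divisor $H + K_X + \Delta$ in place of $H$. As $B' \equiv B$, the semi-ample
divisor $B'$ defines the same morphism $\pi$, by (S6). Hence
$K_X + \Delta = B' - B \sim_{\Q} \pi^*Q$ for a $\Q$-Cartier divisor $Q \equiv 0$
on $Y$. Since $\pi_*\Delta = 0$, pushing forward gives $K_Y \sim_{\Q} Q$. The
divisor $K_X + \Delta - \pi^*K_Y$ is $\pi$-exceptional and $\Q$-linearly trivial,
so it is zero. Thus $Y$ has the same discrepancies as $(X, \Delta)$.
\end{proof}

As $n \ge 3$, the variety $Y$ is smooth in codimension two, and Lemma \ref{B}(3)
applies to the $(n-2)$-cycle $c_2(X)$. It gives
$$c_2(X) \cdot (\pi^*B_Y)^{n-2} = c_2(X) \cdot B^{n-2} = 0 .$$
By Theorem \ref{GKP}, $Y = T/F$ for an abelian variety $T$, with $T \to Y$ \'etale
in codimension two. After dividing $T$ by the translations in $F$, we may assume
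that $F$ contains no non-trivial translation. By purity of the branch locus,
$T \to Y$ is \'etale over the smooth locus $U$ of $Y$. So $F$ acts freely on the
preimage $T_U$ of $U$, whose complement is finite. This proves (1). The $|F|$-th
power of a non-zero holomorphic $n$-form on $T$ is $F$-invariant, so it
trivializes $|F|K_U$. This proves (2).

For (3) we use the classical argument of Bieberbach. The lattice
$\Lambda = \pi_1(T) = \pi_1(T_U)$ is normal in $\pi_1(U)$, with quotient $F$. Since
$F$ contains no translation, it acts faithfully on $\Lambda$. Therefore $\Lambda$
consists exactly of the elements of $\pi_1(U)$ whose centralizer has finite index,
and so it is a characteristic subgroup. Every automorphism of $Y$ thus lifts to
$T_U$. The lift extends to $T$ by Riemann's extension theorem, because $T \to Y$
is finite. Two lifts of the same automorphism differ by an element of $F$, whence
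$\widetilde{G}/F \cong G$.

Let $V \subsetneq Y$ be a $G$-periodic subvariety of positive dimension. It is not
contained in the finite set $\pi(Z)$. Its strict transform on $X$ is then
$G$-periodic and not contained in $Z$, against Lemma \ref{B}(4). So no such $V$
exists. The assertion for $T$ follows by taking images in $Y$. Theorem \ref{ThB}
is proved. \qed

\medskip
{\it We turn to Main Theorem \ref{Main}.} Hyp(A) passes to finite-index
subgroups, so (1) implies (2) by case (ii) of Theorem \ref{ThB}, with $W = Y$. The
supplement under Hyp(sA) was proved in \ref{split}.

Conversely, let $T \to W$ be as in (2). As a finite quotient of a smooth variety,
$W$ is $\Q$-factorial \cite[Lemma 5.16]{KM}. The cover is \'etale in codimension
one, so $K_W$ pulls back to $K_T \sim 0$. Hence $K_W \equiv 0$, and $W$ is klt
\cite[Proposition 5.20]{KM}. Thus $W$ satisfies Hyp(B) with $D = 0$. \qed

\end{document}
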